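\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\enc}{\mathrm{Enc}}
\newcommand{\dec}{\mathrm{Dec}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\cha}{\mathrm{Ch}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\eps}{\varepsilon}

\title{Universal codes with constant overhead\\ and logarithmic shared randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal code, as defined by Bauwens and Zimand, has one encoder that protects against every channel of noise level $t$. Only the decoder knows the channel. In the oblivious scenario, the channel adds to the $n$-bit codeword a vector from an arbitrary set of size $2^t$. The code can then carry at most $n-t+O(1)$ message bits, and it needs at least $\log t$ shared random bits. The published code with $O(\log n)$ shared bits misses the first bound by about $t/\log n$ bits. Closing this gap with a linear code would require explicit lossless condensers with logarithmic seed and constant overhead, which is a long-standing open problem.

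We close the gap with a nonlinear code. For $t\le(1-\delta)n$ and constant error probability, our polynomial-time encoder sends $n-t-O(1)$ message bits, using $O(\log n)$ shared bits and no other randomness. The message supplies the long seed of a linear code, and the shared bits handle the few messages for which this fails.

We also construct universal codes of rate $1-t/n-o(1)$ that are decodable in polynomial time whenever the channel is described by read-once branching programs of polynomial width, even nondeterministic ones. This works in both the oblivious and the Hamming scenario. It answers a question of Bauwens and Zimand for finite automata and for one-way logarithmic space.
\end{abstract}

\section{Introduction}

A sender has to transmit a $k$-bit message $m$ over a channel about which she knows only one number, its noise level $t$. She encodes $m$ as an $n$-bit word $x$, and the receiver, who does know the channel, has to recover $m$ from the distorted word $\tx$.
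\[
m\xrightarrow{\ \text{encoder: knows }t\ }x\xrightarrow{\ \text{channel}\ }\tx\xrightarrow{\ \text{decoder: knows the channel}\ }m
\]
Bauwens and Zimand~\cite{BZ20} call such an encoder a \emph{universal code}. They study it in two scenarios, and in both the two parties share random bits that the channel does not see.

\begin{itemize}
\item[--] In the \emph{oblivious scenario}, $\tx=x+e$, where $e$ comes from an arbitrary set $E$ of at most $2^t$ vectors. The choice of $e$ may depend on the message.
\item[--] In the \emph{Hamming scenario}, the channel sees $x$ and may distort it in any way, provided that each $\tx$ can arise from at most $2^t$ words.
\end{itemize}

Two costs are to be minimized: the number $d$ of shared bits, and the \emph{overhead} $n-t-k$, which is the distance to the sphere-packing bound. For constant error and $t=\Omega(n)$, the Hamming scenario is settled in~\cite{BZ20}: the overhead is $O(1)$ and $d=\Theta(n)$. In the oblivious scenario far fewer shared bits suffice, but the known codes trade one cost against the other.

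\begin{center}
\begin{tabular}{l|c|c}
oblivious scenario, constant error & overhead & shared bits\\ \hline
random linear code \cite[Proposition 2.1]{BZ20} & $O(1)$ & $O(nt)$\\
\cite[Theorem 1.6]{BZ20} & $O(\log^3 n)$ & $O(\log^3 n)$\\
\cite[Theorem 1.5]{BZ20} & $O(t/\log n+\log n)$ & $O(\log n)$\\
this paper, for $t\le(1-\delta)n$ & $O(1)$ & $O(\log n)$\\ \hline
lower bounds \cite[Theorems 4.1, 4.2]{BZ20} & $-O(1)$ & $\log t$
\end{tabular}
\end{center}

The earlier codes are linear. A linear universal code yields a lossless condenser with the same seed length and overhead (Proposition~\ref{p:linear}), so improving them runs into a central open problem of pseudorandomness. We show that the coding problem can be solved without solving that problem. We also address the other main drawback of universal codes, their exponential decoding time.

\begin{theorem}[Main results, informal statement]\label{t:informal}
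\leavevmode
\begin{itemize}
\item[(a)] At every positive rate, there is an explicit universal code for the oblivious scenario with overhead $O(1)$ and $O(\log n)$ shared bits.
\item[(b)] In both scenarios, there are universal codes of rate $1-t/n-o(1)$ that can be decoded in polynomial time for all channels described by one-way machines with logarithmic space.
\end{itemize}
\end{theorem}

By (a), no code designed for one particular set $E$ of size $2^t$ can send more than $O(1)$ extra bits, whatever randomness it uses. The amount of shared randomness is optimal up to a constant factor as soon as $t\ge n^{\Omega(1)}$.

\subsection{Definitions and results}

We identify $\zo^n$ with $\F_2^n$, and all logarithms are binary. A \emph{private code} is a function $\enc\colon\zo^k\times\zo^d\to\zo^n$. We write $\enc_\rho(m)$ for the codeword of $m$ under the shared string $\rho$.

\begin{definition}[\cite{BZ20}]
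The code is \emph{$(t,\eps)$-resilient in the oblivious scenario} if each $E\subseteq\F_2^n$ with $|E|\le2^t$ admits functions $\dec_\rho$ such that
\[
\Pr_\rho\big[\dec_\rho(\enc_\rho(m)+e)=m\big]\ge1-\eps\qquad\text{for every message $m$ and every }e\in E.
\]
\end{definition}

A \emph{Hamming channel} of noise level $t$ is a bipartite graph that joins each $x\in\F_2^n$ to its possible outputs, and in which each output has at most $2^t$ neighbors. The attacker fixes a function $\cha$ that picks a neighbor of every $x$. The decoder knows the graph, but not $\cha$.

\begin{theorem}\label{t:main}
For every $\delta\in(0,1)$ there is a constant $c$ with the following property. For all integers $n\ge2$ and $t\le(1-\delta)n$ and all $\eps\in(0,1/2]$, there are polynomial-time computable private codes that are $(t,\eps)$-resilient in the oblivious scenario, with either of these sets of parameters:
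\begin{itemize}
\item[(a)] $k\ge n-t-c\log(1/\eps)$ \ and \ $d\le c\,(\log n+\log^3(1/\eps))$;
\item[(b)] $k\ge n-t-c\log^3(n/\eps)$ \ and \ $d\le c\log(n/\eps)$.
\end{itemize}
\end{theorem}

Here and below, nothing is claimed when the bound on $k$ is not positive. An overhead of $\log(1/\eps)-O(1)$ is unavoidable (Proposition~\ref{p:lower}). Hence, for $t\ge n^{\Omega(1)}$, part (a) is optimal up to constant factors in both parameters whenever $\log(1/\eps)\le(\log n)^{1/3}$. Part (b) combines, for every $\eps$, the randomness of \cite[Theorem 1.5]{BZ20} with the overhead of \cite[Theorem 1.6]{BZ20}.

\begin{remark}
If the error is random with any distribution $\mu$, the decoder can take $E=\{e:\mu(e)\ge2^{-t}\}$, and then it fails with probability at most $\eps+\Pr[\mu(e)<2^{-t}]$. So for constant $\eps$, a single explicit ensemble of $n^{O(1)}$ codes attains the one-shot random coding bound, up to $O(1)$ message bits, for all additive noise distributions.
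\end{remark}

The theorem also yields optimal fingerprints, provided that a fingerprint shares its packet with some other data. That data is arbitrary and may be much shorter than the fingerprint.

\begin{corollary}\label{c:fingerprint}
For all $\delta,\eps\in(0,1/2]$ there is a constant $c$ with the following property. For all $N\ge2$, $t\le N$ and $k\ge\delta t+c\log N$, there are polynomial-time computable functions
\[
F_\rho\colon\zo^N\times\zo^k\to\zo^{t+k+c},\qquad|\rho|\le c\log(N+k),
\]
such that for each $S\subseteq\zo^N$ of size at most $2^t$, a decoder that knows $S$ and $\rho$ recovers any given $(x,m)\in S\times\zo^k$ from $F_\rho(x,m)$ with probability at least $1-\eps$.
\end{corollary}

We turn to efficient decoding. A \emph{read-once branching program} of width $w$, or \emph{program} for short, has layers $V_0,\dots,V_n$ with at most $w$ nodes each, and edges from $V_{i-1}$ to $V_i$ labeled by bits. It accepts a string if the string labels some path from the start node in $V_0$ to an accepting node in $V_n$. It is \emph{deterministic} if no node has two outgoing edges with the same label.

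\begin{theorem}\label{t:efficient}
For all sufficiently large $n$ and all $t\le n$, there are polynomial-time computable private codes with $k\ge n-t-O(n/\log^{1/4}n)$ that have the following properties for every $w\le2^{n^{1/9}}$.
\begin{itemize}
\item[(a)] In the oblivious scenario, $d=O(\log n)$. The decoder is given a program of width $w$ that accepts the set $E$, where $|E|\le2^t$.
\item[(b)] In the Hamming scenario with noise level $t$, $d=n+O(\log n)$. The decoder is given, together with $\tx$, a program of width $w$ that accepts the neighbors of $\tx$.
\end{itemize}
In both cases, for every message and every attack, the decoder runs in time polynomial in $n$ and $w$ and fails with probability at most $n^{-1/9}$. It is a probabilistic algorithm in general, and a deterministic one if the program is deterministic.
\end{theorem}

\begin{remark}
Suppose that a Hamming channel is a nondeterministic machine with $s$ configurations that reads the codeword once from left to right and writes at most $n'$ symbols. The neighbors of $\tx$ are then accepted by a program of width $s(n'+1)$, whose nodes record the configuration and the number of symbols written so far. Thus (b) covers bit flips, erasures, insertions, deletions and bursts, under any rule that can be enforced in one-way logarithmic space.
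\end{remark}

\subsection{Related works and comparison with our results}

The closest works are~\cite{BZ20} and Cheraghchi's paper~\cite{Che09}. Both use linear condensers as parity-check matrices, the first against adversarial errors and the second against random ones. Published explicit lossless condensers with logarithmic seed have overhead $\alpha t$ for any constant $\alpha>0$~\cite{GUV09}, or $t/\mathrm{polylog}\,n$ using~\cite{DKSS13,TU12}. Constant overhead is available with a polylogarithmic seed~\cite{RRV02}. We use the constructions of~\cite{GUV09} and~\cite{RRV02} as black boxes.

Ahlswede~\cite{Ahl78} reduces shared randomness to $O(\log n)$ bits by sampling from a large ensemble and taking a union bound over the attacks. That argument does not apply here, since there are doubly exponentially many sets $E$. We know of no published proof, even a non-constructive one, that codes as in Theorem~\ref{t:informal}(a) exist.

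Several ideas in the proof of Theorem~\ref{t:main} have precedents. Guruswami and Smith~\cite{GS16} send the seed of a code inside the codeword. Their encoder has private randomness and their errors have bounded Hamming weight. Langberg~\cite{Lan04} uses a short shared key to select from a list. Letting a seed carry message bits is the principle of bits-back coding~\cite{HvC93}. Gabizon, Raz and Shaltiel~\cite{GRS06} obtain a seed from the data to which it is applied, and Zuckerman~\cite{Zuc97} showed that extractors are samplers. What is new here is the use of linearity to make almost every message a good seed, together with the superposition of a second code that handles the remaining messages at no cost in rate.

The efficient decoders in~\cite{BZ20} need channels that act separately on blocks of logarithmic length, with the same bound on the noise in each block. Section~5 of that paper asks for efficient universal codes, even of non-optimal rate, against channels of low computational complexity. The codes for space-bounded channels in~\cite{GS16} assume errors of bounded weight. Those of Guruswami, Nakkiran and Sudan~\cite{GNS19} are built for a given hidden Markov model. Some restriction on the channel is needed, because pseudorandom additive errors cannot be corrected efficiently~\cite{Yas15}.

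The proof of Theorem~\ref{t:efficient} combines three known devices. We condition on the intermediate states of a program, as in~\cite{KRVZ11}. We decode along diagonals, as in Foschini's layered architecture~\cite{Fos96} and the universal polar codes of Hassani and Urbanke~\cite{HU14}. Finally, we concatenate with varying inner codes, as Justesen does~\cite{Jus72}.

\section{Universal codes with constant overhead}

In this section we prove Theorem~\ref{t:main} and Corollary~\ref{c:fingerprint}.

\subsection{Proof overview}

Let $\eps$ be constant. There is an explicit linear code $H_s$ with constant overhead whose seed $s$ has $\kappa=O(\log^3n)$ bits. We cannot afford to share $s$, and we avoid doing so in three steps.

In \emph{Step 1}, we take $s$ from the message. Since the code is linear, the set of seeds that fail on an error $e$ does not depend on the message. We compute $s$ by applying an extractor to the message, with a short shared seed. For each $e$, only $2^{3\kappa}$ messages hit the failing seeds too often.

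In \emph{Step 2}, we take care of the exceptional pairs $(m,e)$. There are only $2^{t+3\kappa}$ of them, which is far below $2^n$, and a linear map $L$ with a logarithmic seed can separate a set of that size. We add the output of $L$ to the codeword. If the seed of $L$ is fixed, then $L$ is a shift of $H_s$, which does no harm. If all other seeds are fixed, then $L$ alone separates any small set of pairs.

In \emph{Step 3}, we tell the decoder what $s$ is. Trying all values of $s$ leaves at most $2^\kappa$ candidates. To choose among them, we encode $s$ in a subspace of dimension $\kappa+O(1)$. This is a problem about polylogarithmically many bits, so its seed is short. The string $s$ replaces $\kappa$ bits of the message, and hence only $O(1)$ bits are lost.

\subsection{Lossless families and their inverses}

A \emph{family} consists of functions $f_y$ on a common domain, indexed by a uniformly random binary string $y$, the seed. It is \emph{$(K,\eps)$-lossless} if
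\[
\Ex_y|f_y(P)|\ge(1-\eps)|P|\qquad\text{for every set $P$ with }|P|\le K.
\]
A family on $\F_2^N$ with error $\eps$ is \emph{explicit} if it is computable in time polynomial in $N$ and $\log(1/\eps)$. The following standard peeling argument is an offline version of the passage from condensers to invertible functions in~\cite{BZ19}.

\begin{lemma}\label{l:peel}
If the family $f_y$ is $(K,\eps)$-lossless and $|S|\le K$, then there are functions $g_y$ such that $\Pr_y[g_y(f_y(x))=x]\ge1-2\eps$ for every $x\in S$.
\end{lemma}

\begin{proof}
Let $P\subseteq S$ be nonempty. Call $x\in P$ \emph{alone} if no other element of $P$ has the same value under $f_y$. A fiber of size $r\ge2$ contributes $r-1\ge r/2$ to $|P|-|f_y(P)|$. So on average at most $2\eps|P|$ elements are not alone, and some $x\in P$ is alone with probability at least $1-2\eps$.

Enumerate $S$ by choosing $x_i$ to be such an element of $S\setminus\{x_1,\dots,x_{i-1}\}$. Let $g_y(z)$ be the preimage of $z$ in $S$ with the largest index. Then $x_i$ is recovered whenever it is alone in $\{x_i,x_{i+1},\dots\}$.
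\end{proof}

Recall that an \emph{$(r,\eps)$-extractor} maps any distribution of min-entropy at least $r$, together with an independent uniform seed, to a distribution that is $\eps$-close to uniform. It is \emph{strong} if this remains true when the seed is appended to the output. We use the following results.

\begin{theorem}[Guruswami, Umans and Vadhan~\cite{GUV09}]\label{t:guv}
Let $\alpha>0$ be constant, $r\le N$ and $\eps\in(0,1/2]$.
\begin{enumerate}
\item There is an explicit $(2^r,\eps)$-lossless family of linear maps on $\F_2^N$ with seed length $O(\log(N/\eps))$ and output length at most $(1+\alpha)r+O(\log(N/\eps))$.
\item There is an explicit $(r,\eps)$-extractor on $\zo^N$ with seed length $O(\log(N/\eps))$ and output length $\lceil r/2\rceil$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Raz, Reingold and Vadhan~\cite{RRV02}]\label{t:rrv}
For $r\le N$ and $\eps\in(0,1/2]$, there is an explicit strong $(r,\eps)$-extractor on $\F_2^N$ that is linear for each seed. Its seed length is $O(\log^3(N/\eps))$ and its output length is $r-O(\log^3(N/\eps))$, or $0$ if this is negative.
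\end{theorem}

For the linearity in these two statements, see~\cite{Che09} and \cite[Appendices A.2 and A.4]{BZ20}. As in~\cite{RRV02}, the polylogarithmic loss can be removed by a little extra hashing.

\begin{lemma}\label{l:fine}
For $r\le N$ and $\eps\in(0,1/2]$, there is an explicit $(2^r,\eps)$-lossless family of linear maps on $\F_2^N$ with seed length $O(\log^3(N/\eps))$ and output length $r+O(\log(1/\eps))$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil\log(4/\eps)\rceil$ and $\eta=2^{-\ell}$. Let $X_y$ be the extractor of Theorem~\ref{t:rrv} on $\F_2^N\times\F_2^r$, for min-entropy $r$ and error $\eta$. Write its output length as $r-\Delta$, and put $D=2^{\Delta+\ell+1}$.

Given a nonempty $P\subseteq\F_2^N$ with $|P|\le2^r$, choose $Q\subseteq\F_2^r$ such that $2^r\le|P||Q|<2^{r+1}$. For each $y$, at most $2^{r+1}/D=\eta2^{r-\Delta}$ outputs have more than $D$ preimages in $P\times Q$. Since the extractor is strong, a random element of $P\times Q$ is mapped to such an output with probability at most $2\eta$. By linearity, the fiber of $(x,q)$ in $P\times Q$ is at least as large as the fiber of $x$ in $P$ under the map $x\mapsto X_y(x,0)$. So for random $x\in P$ and $y$, the latter fiber has size at most $D$ with probability at least $1-2\eta$.

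Let $M_z$ be a matrix with $h=\Delta+2\ell+1$ rows and $N$ columns, whose entries come from a $2^{-h}$-biased distribution. This takes a seed $z$ of $O(h+\log N)$ bits~\cite{NN93}. For $v\ne0$ we have $\Pr_z[M_zv=0]\le2\cdot2^{-h}=2\eta/D$. Hence, under $x\mapsto(X_y(x,0),M_zx)$, a random $x\in P$ is alone with probability at least $1-4\eta\ge1-\eps$. The output length is $r+2\ell+1$.
\end{proof}

\subsection{Construction of mixers from condensers}

To superimpose several codes, we need lossless families in systematic form.

\begin{definition}
A \emph{$p\times q$ mixer for $(K,\eps)$} is a family of $p\times q$ binary matrices $A_y$ such that the maps $(u,v)\mapsto u+A_yv$ on $\F_2^p\times\F_2^q$ are $(K,\eps)$-lossless.
\end{definition}

\begin{proposition}\label{p:mixer}
There are a constant $c_0\ge1$ and, for each $\alpha>0$, a constant $C(\alpha)$ with the following property. Let $N=p+q$ and $\eps\in(0,1/2]$. An explicit $p\times q$ mixer for $(2^r,\eps)$ exists
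\begin{itemize}
\item \emph{(coarse)} with seed length at most $C(\alpha)\log(N/\eps)$, if $p\ge(1+\alpha)r+C(\alpha)\log(N/\eps)$;
\item \emph{(fine)} with seed length at most $c_0\log^3(N/\eps)$, if $p\ge r+c_0\log(1/\eps)$.
\end{itemize}
\end{proposition}

\begin{proof}
We take two linear families on $\F_2^N$ with independent seeds. The first, $C_y$, is $(2^r,\eps/3)$-lossless and has $h\le p$ rows. The second, $D_z$, is $(2^h,\eps/3)$-lossless and has $p$ rows. In the coarse case they come from Theorem~\ref{t:guv}, with a constant $\alpha'$ such that $(1+\alpha')^2\le1+\alpha$. In the fine case they come from Lemma~\ref{l:fine}. We may assume that all these matrices have full row rank, because enlarging a row space only refines the fibers.

The row space $R_y$ of $C_y$ has $2^h$ elements. If $D_z$ is not injective on $R_y$, then $|D_z(R_y)|\le|R_y|/2$. So for each $y$ this happens with probability at most $2\eps/3$, and in that case we set $A_{y,z}=0$.

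Otherwise, the $h\times p$ matrix $G=C_yD_z^{\mathsf T}$ has rank $h$. Complete $D_z^{\mathsf T}$ to an invertible matrix $\Gamma_z=[\,D_z^{\mathsf T}\mid\Gamma'_z\,]$ that depends only on $z$, and solve $GA_{y,z}=C_y\Gamma'_z$ by Gaussian elimination. Then
\[
C_y\Gamma_z(u,v)=G(u+A_{y,z}v),
\]
so the image of a set $P$ under $(u,v)\mapsto u+A_{y,z}v$ has at least $|C_y(\Gamma_zP)|$ elements. If $|P|\le2^r$, then for each $z$ the mean of $|C_y(\Gamma_zP)|$ is at least $(1-\eps/3)|P|$. The seeds for which we set $A_{y,z}=0$ reduce this by at most $(2\eps/3)|P|$.
\end{proof}

The next lemma is the basis of Step 1. Its point is that the sets $B(f)$ do not depend on $v$, and that the shift $G$ is arbitrary.

\begin{lemma}\label{l:bad}
Let $H_s$ be a $p\times q$ mixer for $(2^{t+q},\gamma)$, let $G$ be any $p\times q$ matrix, and let $F\subseteq\F_2^p$ have size at most $2^t$. For each $f\in F$ there is a set $B(f)$, containing at most a fraction $4\gamma$ of the seeds, such that for every $s$ the map
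\[
(f,v)\mapsto f+(H_s+G)v\quad\text{is injective on}\quad\{(f,v)\in F\times\F_2^q: s\notin B(f)\}.
\]
\end{lemma}

\begin{proof}
Let $V_s$ be the column space of $H_s+G$. For $P\subseteq F$, apply the mixer to the set $\{(f+Gv,v):f\in P,\ v\in\F_2^q\}$, which has $|P|2^q$ elements. Its image is $P+V_s$, and therefore
\begin{equation}\label{e:cosets}
\Ex_s|P+V_s|\ge(1-\gamma)|P|\,2^q .
\end{equation}
Taking $P$ to be a single point, we see that $H_s+G$ has rank less than $q$ with probability at most $2\gamma$.

Since $|V_s|\le2^q$, inequality~\eqref{e:cosets} also shows that the maps $f\mapsto f+V_s$, from $F$ to cosets, are $(2^t,\gamma)$-lossless. Let $g_s$ be their inverses from Lemma~\ref{l:peel}. Put $s$ in $B(f)$ if $g_s(f+V_s)\ne f$ or if $H_s+G$ has rank less than $q$. For $s\notin B(f)$, the vector $f+(H_s+G)v$ determines $f$ through $g_s$, and then it determines $v$.
\end{proof}

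\subsection{Proofs of Theorem~\ref{t:main} and Corollary~\ref{c:fingerprint}}

\paragraph{Parameters.}
Let $\gamma=\eps/18$, $\alpha=\delta/4$, and
\[
\kappa=\lceil c_0\log^3(2n/\gamma)\rceil,\qquad\lambda=\lceil c_0\log(1/\gamma)\rceil .
\]
For part (a) let $a=\kappa+\lambda$, and for part (b) let $a=2\kappa+\lceil C(1)\log(2n/\gamma)\rceil$. Put
\[
n_1=n-a,\qquad k_1=n_1-t-\lambda,\qquad k=k_1+\kappa .
\]
We may assume that
\begin{equation}\label{e:small}
\kappa,\ \lambda,\ a\ \text{ and }\ C(\alpha)\log(2n/\gamma)\ \text{ are all at most }\ \delta n/40 .
\end{equation}
Indeed, otherwise $\log^3(n/\eps)=\Omega(n)$, with a constant that depends on $\delta$, and (b) is vacuous for large $c$. Part (a) is then vacuous for bounded $n$. For large $n$ we have $\log^3(n/\eps)=O(\log^3(1/\eps))$, so the whole seed of a fine $n\times(n-t-\lambda)$ mixer can be shared. Using this mixer as the generator matrix gives (a), by Lemma~\ref{l:peel}.

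We use the following explicit objects. By~\eqref{e:small}, the hypotheses of Proposition~\ref{p:mixer} hold and $k_1\ge2\kappa$.

\begin{center}
\begin{tabular}{l|l|l}
& object & seed\\ \hline
$H$ & fine $n_1\times k_1$ mixer for $(2^{t+k_1},\gamma)$ & $s$, padded to $\kappa$ bits\\
$\ext$ & $(2\kappa,\gamma)$-extractor from $k_1$ bits to $\kappa$ bits & $y_X$\\
$L$ & coarse $n\times k$ mixer for $(2^{t+4\kappa},\gamma)$ & $y_L$\\
$A$ & coarse $n_1\times a$ mixer for $(2^t,\gamma)$ & $y_A$\\
$T$ & $a\times\kappa$ mixer for $(2^\kappa,\gamma)$, fine in (a) and coarse in (b) & $y_T$
\end{tabular}
\end{center}

The shared string is $\rho=(y_X,y_L,y_A,y_T)$. The seed $s$ is not part of it. The first three seeds have $O(\log(n/\eps))$ bits. In part (a),
\[
|y_T|=O(\log^3(\kappa/\gamma))=O(\log n+\log^3(1/\eps))\qquad\text{and}\qquad k=n-t-2\lambda.
\]
In part (b), $|y_T|=O(\log(n/\eps))$ and $k=n-t-O(\kappa)$. These are the claimed parameters.

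\paragraph{The encoder.}
We write $n$-bit vectors as pairs in $\F_2^{n_1}\times\F_2^a$, and we omit the seeds of $L$, $A$ and $T$. Split the message as $m=(m_1,m_2)\in\F_2^{k_1}\times\F_2^\kappa$, and define
\begin{equation}\label{e:enc}
s=m_2+\ext(m_1,y_X),\qquad
\enc_\rho(m)=(H_sm_1,\,0)+(ATs,\,Ts)+L(m_1,s).
\end{equation}
This is computable in polynomial time. For each $y_X$, the map $m\mapsto(m_1,s)$ is a bijection.

\paragraph{Resilience.}
Fix $E$ with $|E|\le2^t$, and let $Z_\rho(m,e)=\enc_\rho(m)+e$. We show that
\begin{equation}\label{e:goal}
\Ex_\rho|Z_\rho(P)|\ge(1-9\gamma)|P|\qquad\text{for every }P\subseteq\zo^k\times E .
\end{equation}
Lemma~\ref{l:peel} then gives a decoder that recovers each pair $(m,e)$ with probability at least $1-18\gamma=1-\eps$.

\medskip\noindent\emph{Case 1: $|P|\le2^{t+4\kappa}$.}
Fix $y_X$, $y_A$ and $y_T$, and let
\[
v=(m_1,s),\qquad u=e+(H_sm_1+ATs,\,Ts).
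\]
The map $(m,e)\mapsto(u,v)$ does not depend on $y_L$. It is injective, because $v$ determines $m$, and then $u$ determines $e$. Since $Z_\rho(m,e)=u+Lv$ and $L$ is a mixer, $\Ex_{y_L}|Z_\rho(P)|\ge(1-\gamma)|P|$.

\medskip\noindent\emph{Case 2: $|P|>2^{t+4\kappa}$.}
Let $\pi(z_1,z_2)=z_1+Az_2$. This linear map annihilates $(ATs,Ts)$. Write $\pi L(m_1,s)=Gm_1+G's$, where the matrices $G$ and $G'$ depend only on $y_A$ and $y_L$. Then
\begin{equation}\label{e:proj}
\pi(Z_\rho(m,e))=\pi(e)+(H_s+G)m_1+G's ,
\end{equation}
and this does not depend on $y_T$.

Since $A$ is a mixer, Lemma~\ref{l:peel} gives inverses $g_{y_A}$ for $\pi$ on $E$. For each choice of $y_A$ and $y_L$, apply Lemma~\ref{l:bad} to $H$, $G$ and $F=\pi(E)$ to obtain sets $B(f)$. Let $P'$ consist of the pairs $(m,e)\in P$ such that
\[
\text{(i)}\quad g_{y_A}(\pi(e))=e,\qquad\qquad\text{(ii)}\quad s\notin B(\pi(e)).
\]
The set $P'$ depends on $y_X$, $y_L$ and $y_A$, but not on $y_T$.

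\smallskip
We first show that $P'$ is large. Each pair violates (i) with probability at most $2\gamma$. For (ii), fix $y_A$ and $y_L$, and call $(m,e)$ \emph{exceptional} if
\[
\Pr_{y_X}\big[\,m_2+\ext(m_1,y_X)\in B(\pi(e))\,\big]>5\gamma .
\]
For fixed $e$ and $m_2$, the set $m_2+B(\pi(e))$ has density at most $4\gamma$ and does not depend on $m_1$. So fewer than $2^{2\kappa}$ strings $m_1$ make the pair exceptional, since otherwise the uniform distribution on these strings would contradict the extractor property. Hence the number of exceptional pairs is at most $2^{t+3\kappa}\le2^{-\kappa}|P|\le\gamma|P|$. On average, at most $6\gamma|P|$ pairs violate (ii), and so
\begin{equation}\label{e:large}
\Ex|P'|\ge(1-8\gamma)|P| .
\end{equation}

Now fix $y_X$, $y_L$ and $y_A$, and partition $P'$ into classes according to the value of~\eqref{e:proj}. \emph{Within a class, $s$ determines the pair.} Indeed, $s$ and the class determine $\pi(e)+(H_s+G)m_1$. By (ii) and Lemma~\ref{l:bad}, this determines $\pi(e)$ and $m_1$. By (i) we obtain $e$, and finally $m_2=s+\ext(m_1,y_X)$. In particular, each class has at most $2^\kappa$ pairs.

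The last $a$ bits of $Z_\rho(m,e)$ are $w+Ts$, where $w$ consists of the last $a$ bits of $e+L(m_1,s)$ and does not depend on $y_T$. The pairs $(w,s)$ that arise from one class are distinct. Since $T$ is a mixer for $(2^\kappa,\gamma)$, the image of a class under $Z_\rho$ has, on average over $y_T$, at least $1-\gamma$ times the size of the class. Different classes have disjoint images, because $\pi$ separates them. Thus $\Ex_{y_T}|Z_\rho(P)|\ge(1-\gamma)|P'|$. Together with~\eqref{e:large}, this proves~\eqref{e:goal} and Theorem~\ref{t:main}.\qed

\begin{proof}[Proof of Corollary~\ref{c:fingerprint}]
Let $n=t+k+c$, so that $t\le n/(1+\delta)$. For large $c$, Theorem~\ref{t:main}(a) gives a $(t,\eps/2)$-resilient code for $k$-bit messages. Theorem~\ref{t:guv} gives a $(2^t,\eps/4)$-lossless family $C_y$ on $\F_2^N$ with output length $(1+\delta)t+O(\log N)\le n$, which we pad to $n$ bits.

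Let $F_{y,\rho}(x,m)=C_y(x)+\enc_\rho(m)$. For each $y$, the decoder for the error set $C_y(S)$ recovers $m$, and hence $C_y(x)$, with probability at least $1-\eps/2$. By Lemma~\ref{l:peel}, $x$ is recovered from $C_y(x)$ with probability at least $1-\eps/2$.
\end{proof}

\section{Universal codes with polynomial-time decoding}

In this section we prove Theorem~\ref{t:efficient}. We construct a linear fingerprint from which any string accepted by a given program can be recovered efficiently.

\subsection{Proof overview}

We cut the string into segments. The program gives a predictor for the next bit of each segment, and the total logarithmic loss of these predictions is $t+o(n)$. The decoder moves through the segments bit by bit, in rounds. In each round it needs a piece of fingerprint as long as the loss of that round.

The encoder does not know which segments carry the loss, or where in a segment it lies. We therefore start the segments at random times. Then each round sees all positions within a segment equally often, in a random sample of segments, and so its loss is close to the average. A round is decoded by exhaustive search in cells of logarithmic size, and a Reed--Solomon code repairs the cells in which the search fails.

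\paragraph{Parameters.}
Let $b$ be the least power of $2$ with $b^8\ge n$, and let $N=b^8<256n$. We pad all strings with zeros to length $N$ and extend the program accordingly. A string then consists of $Q=b^7$ \emph{segments} of length $b$. Let $g$ and $\eta$ be the powers of $2$ with
\[
\log N\le g<2\log N,\qquad\log^{-1/4}N\le\eta<2\log^{-1/4}N,
\]
and let $\Lambda=\log(2/\eta)$. Let $E$ be the set accepted by the program. We assume that $|E|\le2^t$, that $w\le2^{n^{1/9}}$, and that $n$ is large.

\subsection{Construction of a predictor from a program}

We use the following theorem of Arenas, Croquevielle, Jayaram and Riveros~\cite{ACJR21}. The number of strings of a given length accepted by a nondeterministic finite automaton can be approximated within a factor $1\pm\eta$, with probability $3/4$, in time polynomial in the size of the automaton, the length and $1/\eta$.

\begin{lemma}\label{l:predict}
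For each segment $\sigma$ and each string $z$ of length less than $b$, one can compute from the program, in time polynomial in $n$ and $w$, a distribution $p_\sigma(\cdot\mid z)$ on $\zo$ with the following property. For every $e\in E$, the \emph{costs}
\[
\lambda(\sigma,j)=-\log p_\sigma(e_{\sigma,j}\mid e_{\sigma,1}\cdots e_{\sigma,j-1})
\]
lie in $[0,\Lambda]$ and have sum at most $t+O(\eta N)$. For a nondeterministic program the computation uses one private random string, and all but a fraction $2^{-n}$ of these strings are good for every $e$.
\end{lemma}

\begin{proof}
For nodes $u$ and $v$ in the layers at the two ends of $\sigma$, let $W_{u,v}\subseteq\zo^b$ be the set of labels of paths from $u$ to $v$. Let $P_\sigma$ be the average of the uniform distributions on the nonempty sets $W_{u,v}$.

Let an accepting path for $e$ pass through $u_0,\dots,u_Q$ at the segment boundaries. Every concatenation of strings from $W_{u_0,u_1},\dots,W_{u_{Q-1},u_Q}$ is accepted, so the product of the sizes of these sets is at most $2^t$. Hence
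\[
\sum_\sigma-\log P_\sigma(e_\sigma)\le t+2Q\log w=t+O(N^{71/72}).
\]

The $P_\sigma$-probability of a prefix is determined by the numbers of strings in the sets $W_{u,v}$ with given prefixes. For a deterministic program, we compute these numbers by dynamic programming. Otherwise we approximate them within $1\pm\eta$ using~\cite{ACJR21}. There are at most $2^{O(n)}$ possible queries. After taking medians of $O(n)$ runs, a single random string answers all of them correctly with probability at least $1-2^{-n}$.

We obtain distributions $\tilde p(\cdot\mid z)$ that are within a factor $1\pm O(\eta)$ of the conditional distributions of $P_\sigma$. If $z$ has probability $0$, we use the uniform distribution. Let $p_\sigma=(1-\eta)\tilde p+\eta/2$. Each cost is at most $\Lambda$ and exceeds the corresponding cost under $P_\sigma$ by at most $O(\eta)$. The chain rule gives the bound on the sum.
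\end{proof}

Fix $\tau=t/N+O(\eta)$ such that the sum of the costs is always at most $\tau N$. This number does not depend on the program.

\subsection{Construction of an efficiently invertible function}

We sample by means of random affine permutations $\varphi(x)=\beta x+\beta'$ of a finite field of size $M$, with $\beta\ne0$. Let $x_1,\dots,x_r$ be distinct and let $f_1,\dots,f_r$ take values in $[0,\Lambda]$. For $i\neq j$, the pair $(\varphi(x_i),\varphi(x_j))$ is a uniformly random pair of distinct elements. So the covariance of $f_i(\varphi(x_i))$ and $f_j(\varphi(x_j))$ is at most $\Lambda^2/(M-1)$, and $Y=\sum_if_i(\varphi(x_i))$ has variance at most $2r\Lambda^2$. By Chebyshev's inequality,
\begin{equation}\label{e:sample}
\Pr[Y>\Ex Y+\eta r]\le2\Lambda^2/(\eta^2r).
\end{equation}
To generate $\varphi$ from random bits, we choose $\beta$ uniformly and replace $0$ by $1$. This changes probabilities by at most $1/M$.

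\begin{proposition}\label{p:invert}
There is a polynomial-time computable family of linear maps $F_\rho\colon\F_2^n\to\F_2^{t+O(\eta n)}$, with $|\rho|=O(\log n)$, that has the following property. For every $e\in E$, an algorithm that is given the program, $\rho$ and $F_\rho(e)$ finds $e$ with probability at least $1-n^{-1/9}$, in time polynomial in $n$ and $w$.
\end{proposition}

\begin{proof}
\emph{Rounds and batches.}
A random affine permutation $\varphi$ of $\F_Q$ assigns a segment to each label
\[
(r,i,x)\in[b^2]\times[b^3]\times[b^2].
\]
Bit $j$ of that segment is placed in \emph{round} $r+j$ and, within this round, in \emph{batch} $i$. A round $\nu$ is \emph{complete} if $b+1\le\nu\le b^2+1$. A complete round has $b^3$ batches. Each of them has $b^3$ bits, indexed by $(j,x)\in[b]\times[b^2]$, and these bits come from distinct segments. The other rounds contain at most $2N/b$ bits in total.

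\emph{Cells.}
Let
\[
\theta=\lceil(\tau+2\eta)g\rceil,\qquad\ell=\theta+\lceil\eta g\rceil.
\]
For each $i\in[b^3]$, a string $\xi_i$ of $O(\log n)$ bits specifies an affine permutation of $\F_{b^3}$ and an $\ell\times g$ Toeplitz matrix $M_i$. The strings $\xi_i$ are uniform, pairwise independent, and independent of $\varphi$. In every complete round, the $i$-th permutation cuts batch $i$ into \emph{cells} of $g$ bits. The seed $\rho$ generates $\varphi$ and all the $\xi_i$, which takes $O(\log n)$ bits.

\emph{The fingerprint.}
A complete round has $C=b^6/g<2^g$ cells, which we also view as elements of $\F_{2^g}$. The string $F_\rho(e)$ consists of
\begin{enumerate}
\item all bits of the incomplete rounds;
\item the hash $M_iv$ of the content $v$ of each cell, where $i$ is the batch of the cell;
\item for each complete round, the syndrome of its $C$ cells under a Reed--Solomon code with $2\lceil3\eta C\rceil$ check symbols.
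\end{enumerate}
This is linear over $\F_2$, and its length is at most $2N/b+\ell N/g+6\eta N+2b^2g=t+O(\eta n)$.

\emph{The inverter.}
We go through the rounds in increasing order. Incomplete rounds are read directly. When we reach a bit, all earlier bits of its segment lie in earlier rounds, so we can compute its prediction. Thus each possible content of a cell has a cost, namely the sum of the costs of its $g$ bits. The predictions define a product distribution on the contents, so at most $2^\theta$ contents have cost at most $\theta$.

For each cell we search the $2^g\le N^2$ contents for one that has cost at most $\theta$ and the right hash, and we take $0$ if there is none. We then use the syndrome to correct up to $3\eta C$ wrong cells. All of this takes polynomial time.

\emph{Analysis.}
Fix $e$ and a good random string for the predictor. Evaluate all predictions on the true prefixes of $e$, so that the costs do not depend on $\rho$. Say that a cell \emph{fails} if its true content has cost more than $\theta$, or if another content of cost at most $\theta$ has the same hash. If at most $3\eta C$ cells fail in every complete round, then the inverter is correct, by induction on the rounds.

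A batch contains each position $j\in[b]$ exactly $b^2$ times, each time from a uniformly random segment. So its expected cost is at most $b^2\cdot\tau N/Q=\tau b^3$. Call it \emph{heavy} if its cost exceeds $(\tau+\eta)b^3$. By~\eqref{e:sample}, this has probability at most $2\Lambda^2/(\eta^2b^3)$. By Markov's inequality and a union bound over at most $b^2$ rounds, the probability that some complete round has more than a fraction $\eta$ of heavy batches is at most $2\Lambda^2/(\eta^3b)+1/Q$.

Fix $\varphi$ for which this does not happen. In a batch that is not heavy, \eqref{e:sample} and the universality of Toeplitz hashing show that a given cell fails with probability at most
\[
\frac{2\Lambda^2}{\eta^2g}+\frac1{b^3}+2^{\theta-\ell}\le\eta ,
\]
where we used $g\ge\eta^{-4}$. So in each complete round, the expected fraction of failing cells is at most $2\eta$. This fraction is an average of $b^3$ pairwise independent variables with values in $[0,1]$, one for each batch. It therefore exceeds $3\eta$ with probability at most $1/(\eta^2b^3)$.

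After a union bound over the rounds, the total failure probability is at most
\[
2^{-n}+\frac{2\Lambda^2}{\eta^3b}+\frac1Q+\frac1{\eta^2b}\le n^{-1/9}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:efficient}}

We use the syndrome construction and the masking argument of~\cite{BZ20}. Let $k$ be $n$ minus the output length of $F_\rho$. Let $\enc_\rho$ be an injective linear map from $\F_2^k$ into the kernel of $F_\rho$, found by Gaussian elimination.

For (a), the decoder computes $F_\rho(\enc_\rho(m)+e)=F_\rho(e)$. It finds $e$ by Proposition~\ref{p:invert}, and then it solves for $m$.

For (b), the parties also share a uniform $z\in\F_2^n$, and the codeword is $x=\enc_\rho(m)+z$. Then $x$ is uniform and independent of $\rho$. So $\rho$ remains uniform after we condition on $x$, which also fixes $\tx=\cha(x)$ and the program for the neighbors of $\tx$. This program accepts $x$ and at most $2^t$ strings in total. The decoder knows $F_\rho(x)=F_\rho(z)$, so it finds $x$ by Proposition~\ref{p:invert}, and then $m$.\qed

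\section{Bounds}

Bauwens and Zimand prove that $k\le n-t+O(1)$, and that $2^d>t$ if there are at least two messages and $\eps<1/2$ \cite[Theorems 4.1 and 4.2]{BZ20}. We add two observations. Both rest on the fact that, for fixed $\rho$, distinct pairs $(m,e)$ that are decoded correctly produce distinct received words. Hence, if $C_\rho$ is any set that contains the codewords of a $(t,\eps)$-resilient code, then
\begin{equation}\label{e:packing}
\Ex_\rho|C_\rho+E|\ge(1-\eps)2^k|E|\qquad\text{whenever }|E|\le2^t .
\end{equation}

\subsection{A lower bound for the overhead}

\begin{proposition}\label{p:lower}
Let $k,t\ge1$ and $n\ge3$ be integers, and let $\eps<1/48$. A code that is $(t,\eps)$-resilient in the oblivious scenario has $k\le n-t-\log(1/\eps)+5$.
\end{proposition}

\begin{proof}
Let $\mu=2^{k+t-n}$, and suppose first that $\mu\le1/2$. Take $|C_\rho|=2^k$, and let $E$ be a random set of size $2^t$. For every $\rho$ and $z$, the Bonferroni inequalities give
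\[
\Pr_E[E\cap(z+C_\rho)\ne\emptyset]\le\mu-\mu^2/8+\mu^3/6\le\mu(1-\mu/24).
\]
Summing over $z$ and comparing with~\eqref{e:packing}, we get $\mu\le24\eps$, which implies the claim. If $\mu>1/2$, we can decrease $k$ and $t$ until $\mu=1/2$, keeping both positive. This gives $\eps\ge1/48$, a contradiction.
\end{proof}

\subsection{Linear codes yield condensers}

\begin{proposition}\label{p:linear}
Suppose that a polynomial-time computable code is $(t,\eps)$-resilient in the oblivious scenario and is linear for each $\rho$. Then there is an explicit $(2^t,\eps)$-lossless family of linear maps $\F_2^n\to\F_2^{n-k}$ with seed length $d$.
\end{proposition}

\begin{proof}
Let $C_\rho$ be a $k$-dimensional subspace that contains the codewords, and let $H_\rho$ be a parity-check matrix for it. Then $|C_\rho+E|=2^k|H_\rho(E)|$, and~\eqref{e:packing} gives the claim.
\end{proof}

The encoder~\eqref{e:enc} escapes this implication because the matrix $H_s$ depends on the message.

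\section{Final comments}

Theorem~\ref{t:main} does not give optimal lossless condensers for arbitrary sets. Its proof uses that the message ranges over all of $\zo^k$ independently of the error, so that the failing seeds depend on the error alone. Corollary~\ref{c:fingerprint} shows that a free part of relative length $\delta$ is enough for this, and removing that part is the open problem.

Three further questions remain. First, we need $t\le(1-\delta)n$, because the coarse mixers require a linear amount of slack. Codes of vanishing rate with the same parameters would need another tool. Second, for very small $\eps$ we attain the overhead $O(\log(1/\eps))$ and the randomness $O(\log(n/\eps))$ only with two different codes. Third, the decoder of Theorem~\ref{t:main} takes exponential time, while that of Theorem~\ref{t:efficient} needs a larger overhead and a channel that is described in one pass. The question of~\cite{BZ20} stays open for two-way logarithmic space and for $\mathrm{NC}^1$.

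\end{document}
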